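\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof that singular intersection chains compute the
hypercohomology of the Deligne sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Friedman's theorem that locally finite singular
intersection homology is the hypercohomology of the Deligne sheaf. The proof
covers all paracompact topological stratified pseudomanifolds, all local
coefficient systems, and all traditional perversities and superperversities.
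Inverting barycentric subdivision makes the sheaves of intersection chains
c-soft, and the resulting complex is identified with the Deligne sheaf by two
contractions of finite chains. Only textbook facts about sheaves and ordinary
singular homology are quoted.
\end{abstract}

\tableofcontents

\section{Introduction}

Intersection homology can be defined with singular chains or with sheaves.
Friedman \cite{F07} proved that the two definitions agree: if $X$ is a
paracompact $n$-dimensional topological stratified pseudomanifold with singular
locus $\Sigma$, and $\mc G$ is a local system on $X-\Sigma$, then
\[
I^{\bar p}H^\infty_{n-j}(X;\mc G_0)\cong \HH^j(X;\mc P^*_{\mc G\otimes_R\mc O}).
\]
Here $\bar p$ is a traditional perversity or a superperversity, $\mc G_0$ is
$\mc G$ together with the zero system on $\Sigma$, $\mc O$ is the orientation
sheaf of $X-\Sigma$, and $\mc P^*$ is the Deligne sheaf. Our purpose is to prove
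this statement (Theorem \ref{T: main}) in a few pages, assuming no result about
intersection homology.

\subsection{Background}

Goresky and MacPherson defined intersection homology with PL chains \cite{GM1}
and then identified it with the hypercohomology of Deligne's complex
\cite{GM2}. The PL comparison is helped by the fact that the sheaves of PL
intersection chains are soft \cite[\S II.5]{Bo}. King \cite{Ki} introduced
singular intersection chains, which make sense without a triangulation.
Friedman \cite{F07} carried out the comparison for these chains, and his
coefficients $\mc G_0$ allowed him to include the superperversities used by
Cappell and Shaneson \cite{CS}.

The proof in \cite{F07} works with a complex of sheaves that is only shown to
be homotopically fine. This requires a subdivision operator adapted to a
locally finite cover, built inductively from relative subdivisions. The proof
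also constructs a restriction map on locally finite chains, by triangulating
open subsets of simplices. It then computes the locally finite intersection
homology of products, cones, distinguished neighborhoods and deleted
distinguished neighborhoods, and follows explicit cycles through these
computations to identify the attaching map.

Later work has extended and applied this construction
\cite{F10,FM}; see \cite{Ka} for a recent tropical version. The only different
route we know passes through the blown-up cochains of Chataur,
Saralegi-Aranguren and Tanr\'e. These sheafify to a soft model of the Deligne
sheaf \cite{CST20}, and a Poincar\'e duality theorem of Saralegi-Aranguren and
Tanr\'e \cite{ST} relates their cohomology to locally finite intersection
homology. That route treats oriented spaces and constant coefficients, and it
rests on the small cochain theorem, the cone formula and the cap product of the
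blown-up theory.

The present proof needs none of these constructions. It has three ingredients.
\begin{itemize}
\item We impose allowability inside a direct sum of constant sheaves, one for
each singular simplex. The global sections are then the locally finite
intersection chains by inspection.
\item We pass to the direct limit under barycentric subdivision. Sorting the
simplices of a subdivided chain by their last vertices shows that the limit is
c-soft. The exact sequences of a c-soft complex take the place of the small
chain theorem, excision and the restriction map.
\item We prove only vanishing statements, and only from finite chains. The
attaching map is controlled through the kernel of an actual restriction of
sections, so no cycles have to be tracked and the intersection homology of a
link never appears.
\end{itemize}

Several ideas are borrowed. The direct limit under subdivision is Bredon's
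device for ordinary singular homology \cite{Br68}, \cite[\S\S V.1, VI.12]{Br},
and without allowability conditions our sheaf of chains is the classical one
\cite{Sw}. The observation that a non-allowable face in a barycentric
subdivision must contain an old vertex, and its use to cut chains, are in
\cite[\S 2.6]{F07}; compare the ``bad faces'' of \cite{CST19}. The contractions
in Section \ref{S: compute} are the usual ones \cite{Ki,F07}. Lemma
\ref{L: tower} is Milnor's argument \cite{Mi}, and the final induction over
strata is that of \cite{GM2}. What we contribute is the way these are combined,
in particular Lemma \ref{L: extend} and the proof of Proposition
\ref{P: local}.

\subsection{Outline}

Section \ref{S: chains} recalls the definitions and proves three lemmas about
finite chains. In Section \ref{S: sheaves}, after listing the sheaf theory we
use, we construct the c-soft complex (Section \ref{S: soft}), study it near a
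singular point (Section \ref{S: local}), and identify it with the Deligne sheaf
(Section \ref{S: Deligne}).

\section{Chains}\label{S: chains}

\subsection{Pseudomanifolds and intersection chains}

The definitions are those of \cite{F07}. For a compact space $L$, let $cL$ be
the cone $L\times[0,1)/L\times\{0\}$, with vertex $v$. Let $c_\rho L$ and
$\bar c_\rho L$ be the subsets on which the cone coordinate is $<\rho$ and
$\le\rho$, respectively.

An \emph{$n$-dimensional topological stratified pseudomanifold} is a Hausdorff
space with a closed filtration
\[
X=X^n\supset X^{n-1}=X^{n-2}=\Sigma\supset\dots\supset X^{-1}=\emptyset
\]
such that $X-\Sigma$ is dense, each stratum $X_i=X^i-X^{i-1}$ is an
$i$-manifold or empty, and each $x\in X_{n-k}$ has an open \emph{distinguished
neighborhood} $\R^{n-k}\times cL$. Here $L$ is a compact $(k-1)$-dimensional
stratified pseudomanifold (empty if $k=0$) and $x=(0,v)$. The strata of the
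neighborhood are $\R^{n-k}\times\{v\}\subset X_{n-k}$ and
$\R^{n-k}\times L_i\times(0,1)\subset X_{n-k+i+1}$.

We fix a paracompact such $X$. Its components are open, and all the modules we
compare turn disjoint unions into products (sums, for compact supports). So we
assume that $X$ is connected. Being locally compact and paracompact, it is then
$\sigma$-compact. By induction on $n$ the links are second countable, and hence
so is $X$. In particular, every open subset of $X$ is paracompact.

We also fix a ring $R$ with unit, a local system $\mc G$ of $R$-modules on
$X-\Sigma$, and integers
\[
0\le\bar p(2)\le\bar p(3)\le\cdots.
\]
This includes the traditional perversities and the superperversities of
\cite{F07}, which satisfy in addition $\bar p(k+1)\le \bar p(k)+1$, with
$\bar p(2)=0$ and $\bar p(2)>0$ respectively.

Let $\sigma\colon\Delta^d\to X$ be a singular simplex, with image $|\sigma|$.
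Its module of coefficients $G_\sigma$ consists of the continuous lifts of
$\sigma|_{\sigma^{-1}(X-\Sigma)}$ to the covering space $\mc G$. Thus
$G_\sigma=0$ if $|\sigma|\subset\Sigma$. A \emph{chain with coefficients in
$\mc G_0$} is a sum $\sum g_\sigma\sigma$ with $g_\sigma\in G_\sigma$, and
$\sigma$ \emph{occurs} in it if $g_\sigma\ne0$. The chain is finite, or locally
finite, if the family of sets $|\sigma|$ indexed by the occurring simplices is.
An affine map $\lambda\colon\Delta^e\to\Delta^d$ acts on $d$-chains by
\begin{equation}\label{E: affine}
g\,\sigma\longmapsto (g\circ\lambda)\,(\sigma\circ\lambda),
\end{equation}
and $\bd$ is the alternating sum of the actions of the face maps.

The simplex $\sigma$ is \emph{allowable} if, for each $k\ge2$, the set
$\sigma^{-1}(X_{n-k})$ lies in the $(d-k+\bar p(k))$-skeleton of $\Delta^d$.
Skeleta of negative dimension are empty. A chain is allowable if every simplex
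occurring in it is, and $\xi$ is an \emph{intersection chain} if both $\xi$ and
$\bd\xi$ are allowable. We write $IC^\infty_*(X)$ for the complex of locally
finite intersection chains, and $IC^c_*(U)$ for the complex of finite
intersection chains in an open set $U$. Their homology modules are
$I^{\bar p}H^\infty_*(X;\mc G_0)$ and $I^{\bar p}H^c_*(U;\mc G_0)$, abbreviated
to $IH^\infty_*(X)$ and $IH^c_*(U)$.

We will use the following formal remark twice. If an operator $P$ and the
operator $\bd P+P\bd$ both preserve allowable chains, then $P$ preserves
intersection chains, because $\bd P\xi=(\bd P+P\bd)\xi-P\bd\xi$.

\subsection{Subdivision}\label{S: subdivision}

\begin{lemma}\label{L: rank}
If $\sigma$ is an allowable $d$-simplex and $\lambda\colon\Delta^e\to\Delta^d$
is affine with $d$-dimensional image, then $\sigma\lambda$ is allowable.
\end{lemma}
\begin{proof}
Suppose that $\sigma\lambda(z)\in X_{n-k}$, and let $E$ be the face of
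$\Delta^e$ containing $z$ in its interior. The point $\lambda(z)$ lies in a
face $F$ of dimension at most $d-k+\bar p(k)$, and $\lambda(E)\subset F$ since
$z$ is interior to $E$. The linear part of $\lambda$ has kernel of dimension
$e-d$, so $\dim E\le\dim F+e-d\le e-k+\bar p(k)$.
\end{proof}

Let $S$ be barycentric subdivision and $T$ the standard chain homotopy, as in
\cite[proof of Proposition 2.21]{Ha}. On affine simplices they are given by
$S[w]=[w]$ and $T[w]=[w,w]$ in dimension $0$, and then by
\[
S\lambda=b_\lambda\cdot S\bd\lambda,\qquad
T\lambda=b_\lambda\cdot(\lambda-T\bd\lambda),
\]
where $b_\lambda\cdot$ inserts the barycenter of $\lambda$ as the first vertex.
Through \eqref{E: affine}, the affine chains $S(\id_{\Delta^d})$ and
$T(\id_{\Delta^d})$ define operators $S$ and $T$ on $d$-chains with
coefficients in $\mc G_0$. The identities
\begin{equation}\label{E: ST}
\bd S=S\bd,\qquad \bd T+T\bd=\id-S
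\end{equation}
hold for these operators because they hold for affine chains. By the \emph{last
face} of a simplex we mean the face opposite its last vertex.

\begin{lemma}\label{L: last}
The operators $S$ and $T$ preserve allowable chains and intersection chains. If
$\xi$ is an allowable chain of positive dimension, then every simplex occurring
in $S\xi$ has an allowable last face.
\end{lemma}
\begin{proof}
By induction on $d$, all the affine simplices of $S(\id_{\Delta^d})$ and
$T(\id_{\Delta^d})$ have $d$-dimensional image. So the first statement follows
from Lemma \ref{L: rank} and \eqref{E: ST}.

A simplex of $S(\id_{\Delta^d})$ has the form $[b_d,\dots,b_0]$, where $b_i$ is
the barycenter of the $i$-dimensional face in a flag of faces of $\Delta^d$.
For $q\le d$, its last face $[b_d,\dots,b_1]$ meets the $q$-skeleton of
$\Delta^d$ in $[b_q,\dots,b_1]$, which has dimension $q-1$ and is empty if
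$q\le0$. Take $q=d-k+\bar p(k)$; if this exceeds $d$, there is no condition to
check.
\end{proof}

\subsection{Computations}\label{S: compute}

\begin{lemma}\label{L: contract}
Let $N=\R^m\times cL$ be a distinguished neighborhood of a point of $X_{n-k}$,
where $k\ge2$ and $m=n-k$.
\begin{enumerate}
\item[(a)] Write $N=\R\times Y$ by singling out one of the $m$ Euclidean
coordinates. If $W\subset Y$ is open and $I$ is a nonempty open interval, then
$IC^c_*(I\times W)\to IC^c_*(\R\times W)$ is a quasi-isomorphism.
\item[(b)] If $0<\rho\le1$, then $IH^c_d(\R^m\times c_\rho L)=0$ for
$d\ge k-1-\bar p(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $u_0\in I$ and put $f_t(u,y)=((1-t)u+tu_0,y)$. This homotopy keeps
each point in its stratum. By homotopy lifting, each $g\in G_\sigma$ extends
uniquely to a lift of $(z,t)\mapsto f_t\sigma(z)$ over
$\sigma^{-1}(X-\Sigma)\times[0,1]$. So the usual prism operator $P$ is defined
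with coefficients in $\mc G_0$, and $\bd P+P\bd=f_{1*}-\id$. The chain map
$f_{1*}$ preserves allowable chains. So does $P$, by Lemma \ref{L: rank}: each
simplex of the prism on $\sigma$ has the same preimages of strata as
$\sigma\lambda$, for some affine surjection
$\lambda\colon\Delta^{d+1}\to\Delta^d$. Hence both operators preserve
intersection chains. Since $P$ preserves chains in $I\times W$ and $f_{1*}$
lands among them, the quotient $IC^c_*(\R\times W)/IC^c_*(I\times W)$ is
contractible.

(b) For $t\in[0,1]$, let $t\,\cdot$ multiply the Euclidean coordinates and the
cone coordinate by $t$. This preserves strata when $t>0$. Regard
$\Delta^{d+1}$ as the cone on $\Delta^d$ with first vertex $w$, and for a
$d$-simplex $\sigma$ in $\R^m\times c_\rho L$ put
\[
(c\sigma)((1-t)w+tz)=t\cdot\sigma(z).
\]
The preimage of $X-\Sigma$ under $c\sigma$ is
$\sigma^{-1}(X-\Sigma)\times(0,1]$, so coefficients extend uniquely from
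$\sigma$ to $c\sigma$. We have $\bd c\xi=\xi-c\bd\xi$. This holds even for
$d=0$, because the $0$-simplex $(0,v)$ lies in $\Sigma$ and has no nonzero
coefficient.

Suppose that $\sigma$ is allowable. If $t>0$ and $t\cdot\sigma(z)\in X_{n-l}$,
then $z$ lies in the $(d-l+\bar p(l))$-skeleton of $\Delta^d$, so $(1-t)w+tz$
lies in the $(d+1-l+\bar p(l))$-skeleton of $\Delta^{d+1}$. The vertex $w$ maps
to $X_{n-k}$, which is permitted when $d+1-k+\bar p(k)\ge0$. In this range,
therefore, every intersection cycle $\xi$ bounds the intersection chain $c\xi$.
\end{proof}

\section{Sheaves}\label{S: sheaves}

\subsection{Standard tools}

A sheaf is \emph{c-soft} if each of its sections over a compact set extends to
the whole space. We use the following general facts, for which see
\cite[\S\S II.9, II.10, II.14, II.16]{Br} or \cite[\S\S 2.5, 3.2]{KS} and
\cite[Chapter III]{Iv}. Here $K$ denotes a compact subset of $X$ and $U$ an
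open one.
\begin{enumerate}
\item[(F1)] A section over $K$ extends to a neighborhood of $K$. The functors
$\Gamma(K;-)$ and $\Gamma_c(U;-)$ commute with direct limits.
\item[(F2)] If $\mc A$ is c-soft, then so is its restriction to any locally
closed set $A$, and for $B$ closed in $A$ there is an exact sequence
\[
0\to\Gamma_c(A-B;\mc A)\to\Gamma_c(A;\mc A)\to\Gamma_c(B;\mc A)\to0.
\]
\item[(F3)] Injective sheaves are c-soft, and c-soft sheaves are acyclic for
$\Gamma(U;-)$ and $\Gamma_c(U;-)$. Conversely, $\mc A$ is c-soft if
$H^1_c(U;\mc A)=0$ for all $U$.
\item[(F4)] $H^q_c(U;\mc A)=0$ for every sheaf $\mc A$ and every $q>n$. (This
holds on manifolds of dimension at most $n$, and passes to $U$ one stratum at a
time by the long exact sequence of a closed subset.)
\end{enumerate}
The next two lemmas are also standard. We need the first because our complexes
are not bounded below.

\begin{lemma}\label{L: derived}
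Let $\mc A^*$ be a complex of c-soft sheaves on an open set $U\subset X$ whose
cohomology sheaves vanish in negative degrees. Then $\Gamma(U;\mc A^*)$ and
$\Gamma_c(U;\mc A^*)$ compute $\HH^*(U;\mc A^*)$ and $\HH^*_c(U;\mc A^*)$, and
$i_*\mc A^*$ represents $Ri_*\mc A^*$ for any inclusion $i$ of $U$ in a larger
open set.
\end{lemma}
\begin{proof}
Choose a quasi-isomorphism from $\mc A^*$ to a bounded below complex of
injectives. Its mapping cone is an exact complex of c-soft sheaves. The cycle
sheaves $\mc Z^j$ of the cone are c-soft, since
$H^1_c(V;\mc Z^j)\cong H^{n+1}_c(V;\mc Z^{j-n})=0$ for all open $V\subset U$.
So the cone remains exact under every $\Gamma(V;-)$ and $\Gamma_c(V;-)$.
\end{proof}

\begin{lemma}\label{L: tower}
Let $f_r\colon A_r^*\to B_r^*$ be a map between two inverse sequences of
cochain complexes with surjective transition maps, and let $a\le\infty$. If the
mapping cone of each $f_r$ has no cohomology in degrees $\le a$, then
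$\varprojlim f_r$ induces isomorphisms on cohomology in degrees $\le a$.
\end{lemma}
\begin{proof}
The cones $C_r^*$ also have surjective transition maps, so there is an exact
sequence $0\to\varprojlim C^*_r\to\prod C^*_r\to\prod C^*_r\to0$. Hence
$\varprojlim C_r^*$, which is the cone of $\varprojlim f_r$, has no cohomology
in degrees $\le a$.
\end{proof}

\subsection{A c-soft complex of intersection chains}\label{S: soft}

Let $(G_\sigma)_{|\sigma|}$ be the constant sheaf with stalk $G_\sigma$ on the
closed set $|\sigma|$, extended by zero to $X$, and put
\[
\mc C_d=\bigoplus_{\sigma\colon\Delta^d\to X}(G_\sigma)_{|\sigma|}.
\]
A germ at $x$ is a finite chain of simplices passing through $x$. A section
over a subspace $A$ is a family of locally constant functions
$g_\sigma\colon A\cap|\sigma|\to G_\sigma$ such that, locally on $A$, all but
finitely many vanish. We say that $\sigma$ occurs in the section if $g_\sigma$
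is not identically zero. Each $|\sigma|$ is connected, so $g_\sigma$ is
constant whenever $|\sigma|\subset A$. Thus the global sections are exactly the
locally finite chains, and the support of such a section is the union of the
images of the simplices occurring in it.

Since $|\sigma\lambda|\subset|\sigma|$, formula \eqref{E: affine} defines a map
of sheaves; on germs at $x$, one applies the formula and discards the simplices
that miss $x$. So $\bd$, $S$ and $T$ act on $\mc C_*$ and satisfy
\eqref{E: ST}. Let $\mc I_d\subset\mc C_d$ be the subsheaf of germs $\xi$ such
that only allowable simplices occur in $\xi$ and in the germ $\bd\xi$. Then
\[
\Gamma(X;\mc I_*)=IC^\infty_*(X),\qquad \Gamma_c(U;\mc I_*)=IC^c_*(U).
\]
By Lemma \ref{L: last} and \eqref{E: ST}, $S$ and $T$ preserve $\mc I_*$.

\begin{lemma}\label{L: extend}
Let $K\subset X$ be compact and let $s\in\Gamma(K;\mc I_d)$. For some $r$, the
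section $S^rs$ is the restriction to $K$ of a finite intersection chain.
\end{lemma}
\begin{proof}
Extend $s$ to a section of $\mc I_d$ over a compact neighborhood $K'$ of $K$.
Only finitely many simplices occur in this extension. By the Lebesgue number
lemma, we can therefore choose $r\ge1$ so that every simplex that occurs in
$t=S^rs$ and meets $K$ lies in $K'$. Write $t=(g_\sigma)$, let
$\ell(\sigma)\in X$ be the last vertex of $\sigma$, and define
\[
\xi=\sum_{\ell(\sigma)\in K'}g_\sigma(\ell(\sigma))\,\sigma .
\]
This is a finite allowable chain. If $\sigma$ occurs in $t$ and meets $K$, then
$|\sigma|\subset K'$ and $g_\sigma$ is constant. So $\xi$ and $t$ agree on $K$.

It remains to see that a non-allowable $(d-1)$-simplex $\tau$ does not occur in
$\bd\xi$. Put $x=\ell(\tau)$. By Lemma \ref{L: last}, $\tau$ is not the last
face of any simplex occurring in $t$. Hence every such simplex that has $\tau$
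as a face has last vertex $x$. If $x\notin K'$, none of these occurs in $\xi$.
If $x\in K'$, each has the same coefficient in $\xi$ as in the germ $t_x$. The
coefficient of $\tau$ in $\bd\xi$ then equals its coefficient in $\bd t_x$,
which is zero because $t_x$ is a germ of $\mc I_d$.
\end{proof}

We now invert subdivision and change to cohomological indexing:
\[
\mc F^j=\varinjlim\bigl(\mc I_{n-j}\xrightarrow{\ S\ }\mc I_{n-j}
\xrightarrow{\ S\ }\cdots\bigr).
\]
The first term of the sequence gives a map $\mc I_{n-*}\to\mc F^*$.

\begin{proposition}\label{P: soft}
Each $\mc F^j$ is c-soft, and the natural maps
\[
IC^c_{n-*}(U)\to\Gamma_c(U;\mc F^*)\quad(U\subset X\text{ open}),\qquad
IC^\infty_{n-*}(X)\to\Gamma(X;\mc F^*)
\]
are quasi-isomorphisms.
\end{proposition}
\begin{proof}
For compact $K$, let $Q_K$ be the image of $\Gamma(X;\mc I_{n-*})$ in
$\Gamma(K;\mc I_{n-*})$. By (F1) and Lemma \ref{L: extend},
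\[
\Gamma_c(U;\mc F^*)=\varinjlim_S IC^c_{n-*}(U),\qquad
\Gamma(K;\mc F^*)=\varinjlim_S\Gamma(K;\mc I_{n-*})=\varinjlim_S Q_K.
\]
The second formula shows that $\mc F^j$ is c-soft. The homotopy $T$ acts on
$IC^c_*(U)$ and on $Q_K$, so $S$ induces the identity on their homology. Hence
each of these complexes maps quasi-isomorphically to its direct limit. This
settles the first map.

For the second, choose compact sets $K_1\subset K_2\subset\cdots$ whose
interiors cover $X$. The inverse sequences $Q_{K_r}$ and
$\Gamma(K_r;\mc F^*)$ have surjective transition maps, and their limits are
$\Gamma(X;\mc I_{n-*})$ and $\Gamma(X;\mc F^*)$. Apply Lemma \ref{L: tower}
with $a=\infty$.
\end{proof}

\subsection{Local structure}\label{S: local}

Put $U_k=X-X^{n-k}$, and let $i_k\colon U_k\to U_{k+1}$ be the inclusion. For a
locally closed set $A\subset X$, write
\[
h^j(A)=H^j(\Gamma_c(A;\mc F^*)).
\]
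By (F2), each closed subset of $A$ gives a long exact sequence of these
modules. By Proposition \ref{P: soft}, $h^j(U)\cong IH^c_{n-j}(U)$ for open
$U$, compatibly with inclusions.

\begin{proposition}\label{P: local}
Let $x\in X_{n-k}$, where $k\ge2$.
\begin{enumerate}
\item[(a)] $H^j(\mc F^*_x)=0$ for $j>\bar p(k)$.
\item[(b)] The restriction map $\mc F^*_x\to(i_{k*}(\mc F^*|_{U_k}))_x$ induces
an isomorphism on $H^j$ for $j\le\bar p(k)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N=\R^m\times cL$ be a distinguished neighborhood of $x$, with $m=n-k$, and
let $Z=\R^m\times\{v\}=N\cap X_{n-k}$. We first show that if
$D=[-\epsilon,\epsilon]^m$ with $\epsilon\ge0$, and $B\subset cL$ is locally
closed, then
\begin{equation}\label{E: shift}
h^j(D\times B)\cong h^{j+m}(\R^m\times B).
\end{equation}
Single out one Euclidean coordinate to write $N=\R\times Y$. For any closed
half-line $J$ and any locally closed $E\subset Y$, we have $h^*(J\times E)=0$.
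Indeed, for open $E$ this follows from Lemma \ref{L: contract}(a) with
$I=\R-J$ and the long exact sequence. A general $E$ is $W-W'$ with
$W'\subset W$ open, and a second long exact sequence applies. Taking
$J=[-\epsilon,\infty)$ and then $J=(-\infty,\epsilon]$ gives
\[
h^j([-\epsilon,\epsilon]\times E)\cong h^{j+1}((\epsilon,\infty)\times E)
\cong h^{j+1}(\R\times E).
\]
Doing this for each coordinate in turn proves \eqref{E: shift}.

(a) With $\epsilon=0$ and $B=\{v\}$, \eqref{E: shift} says that
$H^j(\mc F^*_x)\cong h^{j+m}(Z)$. The sheaf $\mc F^{j+m}$ is built from
allowable simplices of dimension $k-j$. For these the preimage of $X_{n-k}$
lies in the $(\bar p(k)-j)$-skeleton, which is empty if $j>\bar p(k)$. So in
this range $\mc F^{j+m}|_Z=0$.

(b) Let $0<\rho<\epsilon<1$ and consider the compact sets
\[
K=D\times\bar c_\epsilon L,\qquad K_\rho=K-(D\times c_\rho L).
\]
By (F2), the restriction $\Gamma(K;\mc F^*)\to\Gamma(K_\rho;\mc F^*)$ is
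surjective with kernel $\Gamma_c(D\times c_\rho L;\mc F^*)$. The $j$th
cohomology of its mapping cone is therefore
\[
h^{j+1}(D\times c_\rho L)\cong h^{j+1+m}(\R^m\times c_\rho L)
\cong IH^c_{k-1-j}(\R^m\times c_\rho L),
\]
which vanishes for $j\le\bar p(k)$ by Lemma \ref{L: contract}(b). As $\rho$
decreases to $0$ along a sequence, the complexes $\Gamma(K_\rho;\mc F^*)$ form
an inverse sequence with surjective transition maps and with limit
$\Gamma(K-Z;\mc F^*)$. By Lemma \ref{L: tower}, the restriction
\[
\Gamma(K;\mc F^*)\to\Gamma(K-Z;\mc F^*)=\Gamma(K\cap U_k;\mc F^*)
\]
induces an isomorphism on $H^j$ for $j\le\bar p(k)$. As $\epsilon\to0$, the
sets $K$ run through a neighborhood base at $x$, so the direct limit of these
restrictions is the map in (b).
\end{proof}

\subsection{Comparison with the Deligne sheaf}\label{S: Deligne}

For a local system $\mc E$ on $U_2=X-\Sigma$, the Deligne sheaf
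$\mc P^*_{\mc E}$ is the last term, defined on all of $X$, of the sequence
\[
\mc P^*_2=\mc E,\qquad
\mc P^*_{k+1}=\tau_{\le\bar p(k)}Ri_{k*}\mc P^*_k\quad(2\le k\le n).
\]
Let $\mc O$ be the orientation sheaf of $X-\Sigma$, with stalk $R$.

\begin{theorem}\label{T: main}
Let $X$ be a paracompact $n$-dimensional topological stratified pseudomanifold,
let $\mc G$ be a local system of $R$-modules on $X-\Sigma$, and let $\bar p$ be
a traditional perversity or a superperversity. Then $\mc F^*$ and
$\mc P^*_{\mc G\otimes_R\mc O}$ are isomorphic in the derived category, and for
all $j$,
\begin{align*}
I^{\bar p}H^\infty_{n-j}(X;\mc G_0)&\cong\HH^j(X;\mc P^*_{\mc G\otimes_R\mc O}),\\
I^{\bar p}H^c_{n-j}(X;\mc G_0)&\cong\HH^j_c(X;\mc P^*_{\mc G\otimes_R\mc O}).
\end{align*}
In particular, $\mc O$ may be omitted if $X-\Sigma$ is orientable, and if $X$
is compact, then
$\HH^j(X;\mc P^*_{\mc G\otimes_R\mc O})\cong I^{\bar p}H^c_{n-j}(X;\mc G_0)$.
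\end{theorem}
\begin{proof}
Take $\mc E=\mc G\otimes_R\mc O$. We show by induction on $k$ that
$\mc F^*|_{U_k}\simeq\mc P^*_k$, where $\simeq$ denotes isomorphism in the
derived category.

In the manifold $M=U_2$ every simplex is allowable, so intersection chains are
ordinary chains with coefficients in $\mc G$. For compact $K\subset M$, (F2),
Proposition \ref{P: soft} and the five lemma give
\[
H^j(\Gamma(K;\mc F^*))\cong H_{n-j}(M,M-K;\mc G),
\]
compatibly with restriction to smaller $K$. When $K$ is a closed ball in a
chart, the right side is zero for $j\ne0$, and for $j=0$ it is
\[
\Gamma(K;\mc G)\otimes_R H_n(M,M-K;R)=\Gamma(K;\mc G\otimes_R\mc O).
\]
Each point of $M$ has a base of such neighborhoods. So the only cohomology
sheaf of $\mc F^*|_M$ is $\mc G\otimes_R\mc O$, in degree $0$, and
$\mc F^*|_{U_2}\simeq\mc P_2^*$.

Suppose that $\mc F^*|_{U_k}\simeq\mc P^*_k$. Since $\bar p$ is nonnegative and
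nondecreasing, the cohomology sheaves of $\mc F^*|_{U_k}$ lie in degrees
$0,\dots,\bar p(k)$. By Proposition \ref{P: local}(a), those of
$\mc F^*|_{U_{k+1}}$ also vanish above degree $\bar p(k)$. The map
$\mc F^*|_{U_{k+1}}\to i_{k*}(\mc F^*|_{U_k})$ is an isomorphism over $U_k$,
and by Proposition \ref{P: local}(b) it induces isomorphisms on the remaining
cohomology stalks in degrees $\le\bar p(k)$. Together with Lemma
\ref{L: derived}, this gives
\[
\mc F^*|_{U_{k+1}}\simeq\tau_{\le\bar p(k)}\,\mc F^*|_{U_{k+1}}
\simeq\tau_{\le\bar p(k)}\,i_{k*}(\mc F^*|_{U_k})
\simeq\tau_{\le\bar p(k)}Ri_{k*}\mc P^*_k=\mc P^*_{k+1}.
\]

Hence $\mc F^*\simeq\mc P^*_{\mc G\otimes_R\mc O}$. By Lemma \ref{L: derived},
the two hypercohomology modules are the cohomology of $\Gamma(X;\mc F^*)$ and
of $\Gamma_c(X;\mc F^*)$, and Proposition \ref{P: soft} identifies these with
intersection homology.
\end{proof}

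The sheaf-level statement of \cite{F07} follows as well.

\begin{corollary}
The complex of sheaves associated to the presheaf
$V\mapsto IC^c_{n-*}(X)/IC^c_{n-*}(X-\bar V)$ is quasi-isomorphic to
$\mc P^*_{\mc G\otimes_R\mc O}$.
\end{corollary}
\begin{proof}
Restricting a chain to $V$ maps this presheaf to $\mc I_{n-*}$, and so to
$\mc F^*$. On stalks at $x$, this is the map
\[
IC^c_{n-*}(X)/IC^c_{n-*}(X-x)\longrightarrow
\Gamma_c(X;\mc F^*)/\Gamma_c(X-x;\mc F^*)=\mc F^*_x,
\]
which is a quasi-isomorphism by Proposition \ref{P: soft} and the five lemma.
\end{proof}

\begin{remark}
The proof uses neither the inequality $\bar p(k+1)\le\bar p(k)+1$ nor any
finiteness condition on $R$ or $\mc G$. It also never requires
$\sigma^{-1}(X-\Sigma)$ to be connected. This matters when $\bar p(2)\ge2$,
since the interior of an allowable simplex may then meet $\Sigma$.
\end{remark}

\end{document}
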